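# A Fano-plane proof of the Brijder–Traldi connectivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brijder and Traldi proved that the isotropic matroid of a graph on $n\ge7$ vertices is not vertically $n$-connected. Equivalently, the graph is locally equivalent to one with a vertex of degree less than $(n-1)/2$. We give a short, self-contained proof. It uses a parity identity, the handshake lemma, and the fact that a point of the Fano plane lies on three lines and off four. We also identify the extremal graphs, $C_5$ and $W_5$, without using the theory of circle graphs.

## 1. Introduction

Let $G$ be a graph with vertex set $V$, order $n$, and adjacency matrix $A$ over $\mathbb F_2$. Its *isotropic matroid* $M(G)$ is the column matroid of
$$
\begin{pmatrix} I & A & A+I\end{pmatrix}.
$$
This matroid has rank $n$. Write $W$ for its ground set and $r$ for its rank function. A set $S\subseteq W$ is a *vertical $k$-separation* if
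$$
r(S)+r(W\setminus S)-n<k\le \min\{r(S),\,r(W\setminus S)\}.
$$
The *vertical connectivity* $\kappa$ is the least $k$ for which such a set exists, or $n$ if there is none. The matroid is *vertically $n$-connected* if $\kappa=n$.

*Local complementation* at a vertex $v$ toggles the adjacency of every pair of distinct neighbours of $v$. Graphs related by a sequence of these operations are *locally equivalent*. Brijder and Traldi also allow loops, and allow them to be toggled in a local equivalence. Toggling a loop only exchanges two columns of the matrix above, so we lose nothing by taking all graphs to be simple.

The *cut-rank* of $X\subseteq V$ is $c(X)=\operatorname{rank}A[X,V\setminus X]$. Since $A$ is symmetric, $c(X)=c(V\setminus X)$. Call $X$ *deficient* if
$$
c(X)<\min\{|X|,\,n-|X|\},
$$
and call $G$ *full* if it has no deficient set. Let $C_5$ be the five-cycle, and let $W_5$ be the wheel obtained by adding a vertex adjacent to all of $C_5$.

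**Theorem 1** (Brijder and Traldi [6]). *For a graph $G$ of order $n\ge4$, the following are equivalent.*

- **(a)** *$M(G)$ is vertically $n$-connected.*
- **(b)** *Every graph locally equivalent to $G$ has minimum degree at least $(n-1)/2$.*
- **(c)** *$G$ is full.*
- **(d)** *Up to isomorphism, $G$ is locally equivalent to $C_5$ or $W_5$.*

*In particular, if $n\ge7$, then $M(G)$ is not vertically $n$-connected, and $G$ is locally equivalent to a graph with a vertex of degree less than $(n-1)/2$.*

### Previous proofs

The main difficulty is to show that a full graph has at most six vertices. The proof in [6, Section 7] uses a computer search for $n=7$ and $n=9$. It has one argument for even $n$, another for odd $n\ge13$, and several pages of case analysis for $n=11$. The identification of $C_5$ and $W_5$ uses Bouchet's classification of prime five-vertex graphs [3] and his obstruction theorem for circle graphs [5].

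The same bound is known in quantum information theory. A graph is full exactly when its graph state is absolutely maximally entangled (see [8]). Equivalently, its self-dual additive code over $\mathbb F_4$ has minimum distance greater than $n/2$. In that language the following is known.

- A counting bound of Rains and Scott gives $n\le6$ for even $n$ and $n\le11$ for odd $n$; see [13] and [11, Appendix A].
- Rains's shadow bound [12], proved with weight enumerators, excludes all $n\ge8$. Additive codes with $n=7$ are excluded separately in [7].
- Huber, Gühne and Siewert [11] give the simplest complete proof known to me. Their result is more general, since it covers all pure qubit states. They apply a parity rule to the Pauli expansions of reduced density matrices, in four cases according to $n \bmod 4$. The order $n=11$ survives these cases and needs a further calculation on nine qubits.
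- Wójcik, Makuta, Bruzda and Augusiak [14] recently gave a short determinant proof for graph states when $4\mid n$.

### What is new

The contribution is the proof. In Section 2, the single inequality $p+2\le4$ handles all odd orders $n=2p+1$, including $7$, $9$ and $11$. Even orders follow by deleting a vertex. No computer search, weight distribution or case analysis modulo $4$ is needed.

The new step is to project onto a Fano plane chosen so that one particular vector, the indicator of the even-degree vertices, is not sent to zero. Section 4 then obtains $C_5$ and $W_5$ by a few local complementations, in place of Bouchet's theorems.

Several ingredients are known. Viewing a stabilizer code as a set of lines in binary projective space is standard [1, 2]. Lemma 2 is a form of the fact that weight parity is additive on a self-dual additive code [7], which is the counterpart of the parity rule in [11]. Its relation to vertex degrees appears in [9]. The two translation lemmas in Section 3 are also known. We prove everything we use, so the argument depends on no cited result.

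## 2. A full graph has at most six vertices

We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. Let $e_v$, for $v\in V$, be the standard basis of $\mathbb F_2^V$. The three columns of $M(G)$ belonging to $v$ are $e_v$, $Ae_v$ and their sum. Put
$$
L_v=\langle e_v,Ae_v\rangle,\qquad L(X)=\sum_{v\in X}L_v .
$$
Factoring out the vectors $e_v$ with $v\in X$ leaves the columns of $A[V\setminus X,X]$. Hence
$$
\dim L(X)=|X|+c(X). \tag{1}
$$

Let $z\in\mathbb F_2^V$ be the indicator vector of the set of vertices of even degree. A *hyperplane* is a linear subspace of codimension one.

**Lemma 2.** *A hyperplane $H$ of $\mathbb F_2^V$ contains $z$ if and only if the number of vertices $v$ with $L_v\not\subseteq H$ is even.*

*Proof.* Write $H=x^\perp$ and put $y=Ax$. By symmetry, $x\cdot Ae_v=y_v$. So $L_v\not\subseteq H$ exactly when $(x_v,y_v)\ne(0,0)$, that is, when $x_v+y_v+x_vy_v=1$. Modulo $2$, the number of such vertices is
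$$
\sum_v (x_v+y_v+x_vy_v)=\sum_v(1+\deg v)\,x_v+x^{\mathsf T}Ax=z\cdot x .
$$
Here $x^{\mathsf T}Ax=0$ because $A$ is symmetric with zero diagonal. ∎

**Proposition 3.**

- **(i)** *A full graph of odd order has at most five vertices.*
- **(ii)** *Deleting any vertex from a full graph of even order leaves a full graph.*

*Consequently, every full graph has at most six vertices.*

*Proof.* (i) Let $G$ be full, with $n=2p+1\ge3$. By (1),
$$
\dim L(X)=\min\{2|X|,\,n\}\qquad\text{for all }X\subseteq V.
$$
Thus, for every set $P$ of $p$ vertices, $L(P)=\bigoplus_{v\in P}L_v$ is a hyperplane, and it contains none of the $p+1$ spaces $L_v$ with $v\notin P$. So the hyperplanes $L(P)$ are distinct, and by Lemma 2 either all of them contain $z$ or none does.

Since $n$ is odd, the handshake lemma gives a vertex of even degree, so $z\ne0$. Fix one set $P$ of size $p$. Because the sum defining $L(P)$ is direct, $\bigcap_{v\in P}L(P-v)=0$. Hence there is a set $U$ of $p-1$ vertices with $z\notin L(U)$.

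The space $L(U)$ has codimension $3$, so it lies in exactly seven hyperplanes. Since $z\notin L(U)$, three of these contain $z$ and four do not. The $p+2$ distinct hyperplanes $L(U+v)$, for $v\notin U$, all belong to the same one of these two classes. Therefore $p+2\le4$, and $n\le5$.

(ii) Let $n=2p$, let $w\in V$, and let $X\subseteq V-w$ with $|X|\le p-1$. The rows of $A[X+w,\,V\setminus(X+w)]$ are independent, since $G$ is full. Removing row $w$ shows that $X$ has cut-rank $|X|$ in $G-w$. Every cut of $G-w$ has a side of size at most $p-1$, so $G-w$ is full. ∎

**Remark.** The seven hyperplanes in (i) are the lines of the Fano plane on $\mathbb F_2^V/L(U)$, and $z$ is a point of that plane. If $U$ were chosen arbitrarily, all seven might contain $z$, and the count would give only $p+2\le7$. That is the Rains–Scott bound $n\le11$. Its equality case is the order that needs special treatment in both [6] and [11].

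## 3. Vertical connectivity and degrees

The next lemma is the cut-rank formula of [6, Section 4].

**Lemma 4.** *If $G$ is full, then $\kappa=n$. Otherwise,*
$$
\kappa=1+2\min\{c(X): X\text{ is deficient}\}<n .
$$

*Proof.* Let $X$ be deficient, and let $S$ consist of the columns belonging to vertices of $X$. By (1),
$$
r(S)=|X|+c(X),\qquad r(W\setminus S)=n-|X|+c(X).
$$
Both ranks exceed $2c(X)$, and their sum is $n+2c(X)$. So $S$ is a vertical $(2c(X)+1)$-separation. Deficiency also gives $2c(X)+2\le n$.

Conversely, let $S$ be a vertical $k$-separation. The definition implies that $r(S)<n$ and $r(W\setminus S)<n$. Let $X$ be the set of vertices having at least two of their three columns in $S$. Any two of the columns belonging to $v$ span $L_v$, so (1) gives
$$
|X|+c(X)\le r(S)<n,\qquad n-|X|+c(X)\le r(W\setminus S)<n .
$$
Thus $X$ is deficient. Adding the inequalities gives $2c(X)\le r(S)+r(W\setminus S)-n<k$. ∎

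The first assertion of the next lemma is due to Bouchet [4]. The second is a form of a result of Høyer, Mhalla and Perdrix [10]. We write $N(v)$ for the set of neighbours of $v$.

**Lemma 5.** *Local complementation preserves cut-rank. Moreover, $c(X)<|X|$ if and only if some graph locally equivalent to $G$ has a vertex $v$ with $N(v)+v\subseteq X$.*

*Proof.* Consider the matrix $A[X,V\setminus X]$. Local complementation at $v\in X$ adds row $v$ to the rows indexed by its neighbours in $X$. Local complementation at a vertex outside $X$ acts in the same way on columns. So the rank is preserved. A vertex $v$ with $N(v)+v\subseteq X$ gives a zero row, which proves the "if" direction.

Now suppose $c(X)<|X|$. Choose a locally equivalent graph and a nonempty set $D\subseteq X$ whose rows sum to zero, with $|D|$ as small as possible. Let $v\in D$. If row $v$ is zero, we are done. Otherwise $|D|\ge2$, and $v$ has a neighbour $u\notin X$.

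The vertex $u$ has an even number of neighbours in $D$, hence an odd number in $D-v$. Local complementation at $u$ therefore changes the parity of $|N(v)\cap D|$. It acts by column operations, so the rows of $D$ still sum to zero. We may thus assume that $|N(v)\cap D|$ is odd.

Local complementation at $v$ now adds row $v$ to an odd number of the rows of $D-v$. Afterwards the rows of $D-v$ sum to zero, contradicting minimality. ∎

**Proof of (a)⇔(b)⇔(c) and of the last assertion of Theorem 1.** Lemma 4 gives (a)⇔(c). The graph $G$ fails to be full exactly when $c(X)<|X|$ for some $X$ with $|X|\le n/2$. By Lemma 5, this happens exactly when some locally equivalent graph has a vertex $v$ with $\deg v+1\le n/2$, that is, with $\deg v<(n-1)/2$. This gives (b)⇔(c). By Proposition 3, all three conditions fail when $n\ge7$. ∎

This completes the proof of the theorem for $n\ge7$.

## 4. The extremal graphs

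**Proof of (c)⇒(d).** Let $G$ be full, with $n\ge4$. Then $n\le6$ by Proposition 3. We may apply local complementations freely: the graph stays full, and by (b) its minimum degree stays at least $\lfloor n/2\rfloor$. Note that local complementation at a vertex other than $w$ commutes with deleting $w$.

*Order 4.* For a vertex $w$, the graph $G-w$ is full, so it is a path or a triangle. After a local complementation if necessary, it is a path $a,v,b$. Minimum degree $2$ forces $N(a)=N(b)=\{v,w\}$. Then $\{a,b\}$ is deficient, a contradiction.

*Order 5.* Every set of three vertices has cut-rank at most $2$. By Lemma 5 and the degree bound, we may assume that some vertex $v$ has exactly two neighbours $a,b$. Complementing at $v$ if necessary makes them nonadjacent.

Let $s,t$ be the other two vertices. Since $c(\{s,t\})=2$, their neighbourhoods in $\{a,b\}$ are nonempty and distinct. After relabelling, $s$ is adjacent to $a$ but not to $b$, and $t$ is adjacent to $b$. Minimum degree $2$ forces $N(s)=\{a,t\}$. If $at$ is an edge, remove it by complementing at $s$. The result is the five-cycle $v,a,s,t,b$.

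*Order 6.* For a vertex $w$, the graph $G-w$ is full. By the previous case we may assume that $G-w=C_5$. Minimum degree $3$ forces $w$ to be adjacent to every other vertex, so $G=W_5$. ∎

**Proof of (d)⇒(c).** By Lemma 5 we may take $G$ to be $C_5$ or $W_5$. Suppose $c(X)<|X|\le n/2$. Then there is a vector $x\ne0$ such that both $x$ and $y=Ax$ vanish outside $X$. Put
$$
T=\{v:(x_v,y_v)\ne(0,0)\}\subseteq X .
$$
For $C_5$ we have $|T|\le2$. For $W_5$ all degrees are odd, so $z=0$. Lemma 2, applied to $x^\perp$, then shows that $|T|$ is even, and again $|T|\le2$.

Thus either $x=e_u$ for a vertex $u$ of degree at most $1$, or $x=e_u+e_v$ for two vertices with the same neighbours outside $\{u,v\}$. Neither graph has such vertices. ∎

Theorem 1 is now proved.

## 5. The other formulations in [6]

**Transverse circuits.** A circuit of $M(G)$ is *transverse* if it uses at most one column from each vertex. Brijder and Traldi also state their result as follows: for $n\ge7$, there is a transverse circuit of size at most $n/2$.

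To see this, use Proposition 3 to find $X$ with $c(X)<|X|\le n/2$, and take $x$, $y$ and $T$ as in the last proof. Then
$$
\sum_{v\in T}(y_ve_v+x_vAe_v)=y+Ax=0 .
$$
Each summand is one of the three columns belonging to $v$. These $|T|\le n/2$ columns therefore contain a transverse circuit.

**Other values of $\kappa$.** A *split* is a cut of rank at most $1$ with at least two vertices on each side. A deficient set of cut-rank $0$ exists exactly when $G$ is disconnected. In a connected graph, the deficient sets of cut-rank $1$ are exactly the sides of splits. So Lemma 4 gives:

- $\kappa=1$ if $G$ is disconnected;
- $\kappa=3$ if $G$ is connected and has a split;
- otherwise, either $\kappa=n$, or $\kappa$ is odd with $5\le\kappa<n$.

Together with Theorem 1, this recovers the classification in [6, Theorem 3].
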